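\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\overline{\Omega}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Chemotaxis-consumption with tensor-valued sensitivity]{A short proof of boundedness for a planar chemotaxis-consumption system with tensor-valued sensitivity and Robin boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ahn, Kang and Lee proved that the parabolic-elliptic chemotaxis-consumption system with tensor-valued sensitivity, a no-flux condition for the density $n$ and a Robin condition for the signal $c$ has a unique global bounded classical solution in every smooth bounded planar domain. We give a short proof of their theorem. The main step shows that if the density has a given mass and does not exceed $M$, then $|\nabla c|=o(\sqrt M)$ uniformly as $M\to\infty$. One application of Duhamel's formula then shows that a truncation of the density at a high level is never active. No entropy estimate, covering argument or Moser iteration is needed.
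\end{abstract}
\maketitle

\section{Introduction}\label{SEC1}

Bacteria swimming near a surface need not drift parallel to the chemical gradient to which they respond. Macroscopic models describe this by a matrix-valued sensitivity \cite{XO09}. If the chemical diffuses quickly and is used up by the cells, the cell density $n$ and the signal concentration $c$ obey
\begin{equation}\label{MODEL}
\left\{
\begin{array}{ll}
n_t=\nabla\cdot(\nabla n-nS(x,n,c)\nabla c),\qquad & x\in\Om,\ t>0,\\[1mm]
0=\Delta c-nc, & x\in\Om,\ t>0.
\end{array}
\right.
\end{equation}
Here $\Om\subset\R^2$ is a bounded smooth domain with outer unit normal $\nu$, and $S$ takes values in $\R^{2\times2}$. The cells are confined to $\Om$, while the signal is exchanged with the exterior (cf.\ \cite{TC05,BL19}):
\begin{equation}\label{BC}
(\nabla n-nS(x,n,c)\nabla c)\cdot\nu=0,\qquad \nabla c\cdot\nu=\gamma-c,\qquad x\in\partial\Om,\ t>0.
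\end{equation}

For $S$ equal to the identity, Fuest, Lankeit and Mizukami \cite{FLM21} obtained global bounded solutions in every dimension. A general matrix $S$ destroys the cancellations available in the scalar case. For the fully parabolic Neumann problem, the early results therefore concerned small signals \cite{LS15} or generalized solutions \cite{W15}.

The large-data problem for \eqref{MODEL}--\eqref{BC} was solved by Ahn, Kang and Lee \cite{AKL22}. They first show that $\nabla c$ is uniformly small in $L^2$ on small balls. From this they derive a localized $L^4$ estimate for $\nabla c$, a localized entropy estimate and, by covering, an $L\log L$ bound for $n$. A logarithmic interpolation inequality in the spirit of \cite{FS16} gives an $L^3$ bound, and a Moser iteration finishes the proof. Kim and Ahn \cite{KA26} added a fluid coupling, and Ahn and Hwang \cite{AH26a} used localized entropies for a system with signal production. Recently, consumption systems with a parabolic signal equation, scalar sensitivity and Neumann conditions have been treated by rescaling, combined with a Liouville theorem for ancient solutions \cite{AKL26} or with $\varepsilon$-regularity \cite{SWY26}.

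Our purpose is to prove the theorem of \cite{AKL22} directly in $L^\infty$. Suppose that $0\le n\le M$ and that $n$ has mass $m$. For a bounded flux $F=nS\nabla c$, Duhamel's formula on a time interval of length $\tau\le1$ gives
\[
\|n(t)\|_\infty\le\|n_0\|_\infty+\frac{Cm}{\tau}+C\sqrt\tau\,M\sup_s\|\nabla c(s)\|_\infty .
\]
We take $\tau$ to be a large multiple of $1/M$. The scale-invariant bound $\|\nabla c\|_\infty\le C\sqrt M$ then just fails to make the right-hand side smaller than $M$, and any bound $o(\sqrt M)$ succeeds. Proposition~\ref{PROP} provides one:
\[
\|\nabla c\|_\infty\le C\sqrt M\,(\log M)^{-1/6}.
\]

We now fix the hypotheses, which are those of \cite{AKL22}. The sensitivity satisfies
\begin{equation}\label{HS}
\begin{gathered}
S\in\mathcal C^2(\bOm\times[0,\infty)^2;\R^{2\times2}),\\
|S(x,r,s)|+|\partial_rS(x,r,s)|\le S_0(s)\quad\text{for some }S_0\in\mathcal C([0,\infty)),
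\end{gathered}
\end{equation}
where $|\cdot|$ is the operator norm. The constant $\gamma$ and the initial value $n(\cdot,0)=n_0$ satisfy
\begin{equation}\label{HD}
\gamma>0,\qquad 0\le n_0\in L^\infty(\Om).
\end{equation}

\begin{theorem}[{\cite[Thm.~1]{AKL22}}]\label{THM}
Assume \eqref{HS} and \eqref{HD}, with $\Om\subset\R^2$ bounded and smooth. Then there is exactly one non-negative solution $(n,c)$ of \eqref{MODEL}--\eqref{BC} with $n(\cdot,0)=n_0$ in the class
\begin{equation}\label{CLASS}
\begin{aligned}
&n\in\bigcap_{1\le p<\infty}\mathcal C([0,\infty);L^p(\Om))\cap\mathcal C^{2,1}(\bOm\times(0,\infty))\cap L^\infty(0,\infty;L^\infty(\Om)),\\
&c\in\mathcal C^{2,0}(\bOm\times(0,\infty))\cap L^\infty(0,\infty;W^{1,\infty}(\Om)).
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
The proof never uses the bound on $\partial_rS$. It also works if $|S(x,r,s)|\le S_0(s)\log^\beta(e+r)$ with $0\le\beta<\frac16$, because the last term in \eqref{FINAL} is then still $o(M)$. The separate result of \cite{AKL22} on radial solutions with scalar sensitivity is not considered here.
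\end{remark}

\begin{remark}
Testing the signal equation with $c\psi^2$, for a cut-off $\psi$ of logarithmic type, is an idea of \cite[Prop.~1]{AKL22}. We carry it out in quantitative form in \eqref{SMALL}. The scales $M^{-1/2}$ in space and $M^{-1}$ in time also organize the arguments of \cite{AKL26,AH26b}. Combining Duhamel's formula with mass conservation is a standard device in chemotaxis; see \cite[Lem.~3.2]{BBTW15}. Section~\ref{SEC2} is routine and is comparable to \cite[Sec.~2]{AKL22}. What we add is the pointwise estimate of Proposition~\ref{PROP} and its use to close the $L^\infty$ bound in one step. Only linear theory is quoted without proof.
\end{remark}

In Section~\ref{SEC2} we solve, for all times, a system in which the density is truncated at a level $M$. In Section~\ref{SEC3} we show that this level is not exceeded when $M$ is large. We write
\[
\|\cdot\|_p=\|\cdot\|_{L^p(\Om)},\qquad m=\int_\Om n_0,\qquad S_*=\max_{[0,\gamma]}S_0,\qquad f_\pm=\max\{\pm f,0\}.
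\]
Constants $C$ depend only on $\Om$, $\gamma$ and $m$ unless stated otherwise. Constants $C_M$ may also depend on $M$ and $S$.

\section{Existence for a truncated system}\label{SEC2}

We split \eqref{MODEL}--\eqref{BC} into the two linear problems
\begin{gather}
n_t=\nabla\cdot(\nabla n-F)\ \text{ in }\Om,\qquad(\nabla n-F)\cdot\nu=0\ \text{ on }\partial\Om,\qquad n(0)=n_0,\label{PAR}\\
\Delta c=uc\ \text{ in }\Om,\qquad\nabla c\cdot\nu=\gamma-c\ \text{ on }\partial\Om,\label{ELL}
\end{gather}
and couple them, for a given $M>0$, by
\begin{equation}\label{TRUNC}
u=\min\{n_+,M\},\qquad F=uS(x,u,c)\nabla c.
\end{equation}
A weak solution of \eqref{PAR} is a function $n\in\mathcal C([0,T];L^2(\Om))\cap L^2(0,T;H^1(\Om))$ with $n_t\in L^2(0,T;H^1(\Om)^*)$ and $n(0)=n_0$ such that, for a.e.\ $t$,
\[
\langle n_t,\phi\rangle+\int_\Om\nabla n\cdot\nabla\phi=\int_\Om F\cdot\nabla\phi\qquad\text{for all }\phi\in H^1(\Om).
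\]
It is global if this holds for every $T>0$.

\begin{lemma}\label{LEM1}
For each $M>0$, the system \eqref{PAR}--\eqref{TRUNC} has a global weak solution $(n,c)$ with $F$ bounded and
\[
n\ge0,\qquad\int_\Om n(t)=m,\qquad0\le c\le\gamma.
\]
If $n\le M$, then $(n,c)$ solves \eqref{MODEL}--\eqref{BC} classically and belongs to the class \eqref{CLASS}, and it is the only non-negative solution in that class with initial value $n_0$.
\end{lemma}

We use the following linear theory. Let $X^\alpha$ denote the functions that lie in $\mathcal C^{\alpha,\alpha/2}(\bOm\times I)$ for every compact interval $I\subset(0,\infty)$. The letters $\theta,\theta'$ denote exponents in $(0,1)$.

\begin{itemize}
\item[(E)] The weak solution of $-\Delta v=f$ in $\Om$, $\nabla v\cdot\nu+v=0$ on $\partial\Om$ satisfies $\|v\|_{W^{2,p}}\le C(\Om,p)\|f\|_p$ for $1<p<\infty$ \cite[Secs.~2.3--2.4]{G85}, and $\|v\|_{\mathcal C^{2+\theta}}\le C(\Om,\theta)\|f\|_{\mathcal C^\theta}$ \cite[Thms.~6.30--6.31]{GT01}, whenever the right-hand sides are finite.
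\item[(P)] For $F\in L^2(\Om\times(0,T))$ and $n_0\in L^2(\Om)$, problem \eqref{PAR} has a unique weak solution \cite[Thm.~10.9]{B11}.
\item[(R)] Let $n$ be a bounded global weak solution of \eqref{PAR} with $F$ bounded. Then $n\in X^\theta$ for some $\theta$ \cite[Thm.~1.3]{PV93}. If $F\in X^\theta$, then $n\in X^{1+\theta'}$ for some $\theta'$ \cite[Thm.~1.1]{L87}. If $F\in X^{1+\theta}$, then $n\in X^{2+\theta}$, and the equation and boundary condition hold classically \cite[Thm.~IV.5.3]{LSU68}. (The last two results are applied after a cut-off in time, which removes the initial value.)
\end{itemize}

We first treat the signal equation.

\begin{lemma}\label{LEM2}
For measurable $u$ with $0\le u\le M$, problem \eqref{ELL} has a unique weak solution $c=c[u]\in H^1(\Om)$, and
\begin{equation}\label{W24}
0\le c\le\gamma,\qquad\|c-\gamma\|_{W^{2,4}}\le C\|u\|_4 .
\end{equation}
For two such functions $u_1,u_2$ and $p\in\{2,4\}$,
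\begin{equation}\label{LIP}
\|c[u_1]-c[u_2]\|_{W^{2,p}}\le C_M\|u_1-u_2\|_p .
\end{equation}
\end{lemma}

\begin{proof}
The form $\int_\Om(\nabla v\cdot\nabla\phi+uv\phi)+\int_{\partial\Om}v\phi$ is coercive on $H^1(\Om)$, uniformly in $u\ge0$. The Lax--Milgram theorem gives $c$, and testing with $c_-$ and $(c-\gamma)_+$ gives $0\le c\le\gamma$. Now (E) with $v=\gamma-c$ and $f=uc$ yields \eqref{W24}.

The difference $w=c[u_1]-c[u_2]$ satisfies $\nabla w\cdot\nu+w=0$ and
\[
-\Delta w=-u_1w-(u_1-u_2)c[u_2].
\]
Testing with $w$ gives $\|w\|_4\le C\|w\|_{H^1}\le C\|u_1-u_2\|_2$, and \eqref{LIP} follows from (E).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LEM1}]
\emph{Existence.} For $n\in L^2(\Om)$, let $F_M(n)$ be the flux in \eqref{TRUNC} with $c=c[u]$. By Lemma~\ref{LEM2} and $W^{2,4}(\Om)\hookrightarrow\mathcal C^1(\bOm)$, each of the factors $u$, $S(x,u,c)$ and $\nabla c$ is bounded by $C_M$ and is a Lipschitz function of $n$ from $L^2$ to $L^2$. Hence $F_M$ is bounded in $L^\infty$ and is Lipschitz on $L^2$, with some constant $\Lambda_M>0$.

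If $n_1,n_2$ solve \eqref{PAR} with fluxes $F_M(\tilde n_1),F_M(\tilde n_2)$, then testing with $n_1-n_2$ gives
\begin{equation}\label{DIFF}
\frac{d}{dt}\|n_1-n_2\|_2^2\le\frac12\|F_M(\tilde n_1)-F_M(\tilde n_2)\|_2^2\le\frac{\Lambda_M^2}{2}\|\tilde n_1-\tilde n_2\|_2^2 .
\end{equation}
So the map $\tilde n\mapsto n$ defined by (P) is a contraction on $\mathcal C([0,T];L^2(\Om))$ for $T=\Lambda_M^{-2}$. This $T$ does not depend on the initial value, and repeating the step gives a global solution. Since $F$ vanishes where $n\le0$, testing with $n_-$ shows that $n\ge0$. Testing with $1$ shows that the mass is conserved.

\emph{Regularity.} Suppose that $n\le M$, so that $u=n$. Then $n$ is bounded and continuous in $L^2$, hence continuous in $L^p$ for every $p<\infty$. By \eqref{W24} and \eqref{LIP}, $c$ is bounded in $W^{1,\infty}(\Om)$ and
\begin{equation}\label{TIME}
\|c(t)-c(s)\|_{\mathcal C^1}\le C_M\|n(t)-n(s)\|_\infty .
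\end{equation}
By (R), $n\in X^\theta$. By (E), $c(t)$ is then bounded in $\mathcal C^{2+\theta}(\bOm)$, locally uniformly in $t>0$. Together with \eqref{TIME} this gives $c,\nabla c\in X^\theta$. Thus $F\in X^\theta$, and $n\in X^{1+\theta}$ after decreasing $\theta$.

Now \eqref{TIME} shows that $c$ and $\nabla c$ are $\frac{1+\theta}2$-H\"older in time. The inequality
\[
\|w\|_{\mathcal C^2}\le C(\Om,\theta)\|w\|_{\mathcal C^1}^{\theta/(1+\theta)}\|w\|_{\mathcal C^{2+\theta}}^{1/(1+\theta)}
\]
with $w=c(t)-c(s)$ shows that $D^2c$ is $\frac\theta2$-H\"older in time. Hence $c,\nabla c\in X^{1+\theta}$. As $S\in\mathcal C^2$, we obtain $F\in X^{1+\theta}$, and so $n\in X^{2+\theta}$. This proves \eqref{CLASS}.

\emph{Uniqueness.} Let $(n_i,c_i)$, $i=1,2$, be non-negative solutions in the class \eqref{CLASS}, and let $M'$ bound both densities. Then $c_i=c[n_i]$, and the flux of $n_i$ is $F_{M'}(n_i)$. So \eqref{DIFF} holds for $t>0$ with $M'$ in place of $M$ and $\tilde n_i=n_i$. Since $\|n_1(t)-n_2(t)\|_2\to0$ as $t\to0$, Gr\"onwall's inequality gives $n_1=n_2$, and then $c_1=c_2$.
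\end{proof}

\section{Boundedness in two dimensions}\label{SEC3}

It remains to find a level $M$ that the solution of Lemma~\ref{LEM1} does not exceed. The main step concerns only the linear problem \eqref{ELL}.

\begin{proposition}\label{PROP}
There is $C_1=C_1(\Om,\gamma,m)$ such that if $M\ge e$, $0\le u\le M$ and $\int_\Om u\le m$, then
\[
\|\nabla c[u]\|_\infty\le C_1\sqrt M\,(\log M)^{-1/6}.
\]
\end{proposition}

\begin{proof}
Write $c=c[u]$, fix $x\in\bOm$, and put
\[
r=M^{-1/2}(\log M)^{-1/3},\qquad L=\log\frac1r\ge\frac12\log M\ge\frac12 .
\]
The Lipschitz function $\psi(y)=\min\{L,(-\log|y-x|)_+\}$ equals $L$ on $B_r(x)$. It satisfies $\int_{\R^2}|\nabla\psi|^2=2\pi L$ and $\int_{\R^2}\psi^2\le\pi/2$. We test \eqref{ELL} with $c\psi^2$, discard the term $\int_\Om uc^2\psi^2\ge0$, and use $0\le c\le\gamma$:
\begin{align*}
\int_\Om|\nabla c|^2\psi^2&\le\int_{\partial\Om}(\gamma-c)c\psi^2-2\int_\Om c\psi\,\nabla c\cdot\nabla\psi\\
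&\le\gamma^2\int_{\partial\Om}\psi^2+\frac12\int_\Om|\nabla c|^2\psi^2+2\gamma^2\int_\Om|\nabla\psi|^2 .
\end{align*}
By the trace inequality, $\int_\Om|\nabla c|^2\psi^2\le C\|\psi\|_{H^1(\Om)}^2\le CL$. Therefore
\begin{equation}\label{SMALL}
\int_{\Om\cap B_r(x)}|\nabla c|^2\le\frac CL .
\end{equation}
As $\Om$ is smooth and $r<1$, we have $|\Om\cap B_r(x)|\ge r^2/C$. So some $y\in\Om\cap B_r(x)$ satisfies $|\nabla c(y)|\le Cr^{-1}L^{-1/2}$.

On the other hand, $\|u\|_4\le m^{1/4}M^{3/4}$. By \eqref{W24} and Morrey's embedding $W^{1,4}(\Om)\hookrightarrow\mathcal C^{1/2}(\bOm)$, it follows that $|\nabla c(x)-\nabla c(y)|\le CM^{3/4}r^{1/2}$. Consequently
\[
|\nabla c(x)|\le Cr^{-1}L^{-1/2}+CM^{3/4}r^{1/2}\le C\sqrt M\,(\log M)^{-1/6}.\qedhere
\]
\end{proof}

For the density we need only the Neumann heat semigroup of $\Om$. It is a contraction on $L^1(\Om)$, and by \cite[Lem.~1.3 (i), (ii)]{W10} there is $C_2=C_2(\Om)$ such that
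\begin{equation}\label{HEAT}
\|e^{s\Delta}\zeta\|_\infty\le\frac{C_2}{s}\|\zeta\|_1,\qquad\|\nabla e^{s\Delta}\zeta\|_1\le\frac{C_2}{\sqrt s}\|\zeta\|_1\qquad\text{for }0<s\le1.
\end{equation}

\begin{lemma}\label{LEM3}
Let $n\ge0$ be a global weak solution of \eqref{PAR} with mass $m$, and let $|F|\le K$. Then for all $t\ge0$ and $\tau\in(0,1]$,
\[
\|n(t)\|_\infty\le\|n_0\|_\infty+\frac{C_2m}{\tau}+2C_2K\sqrt\tau .
\]
\end{lemma}

\begin{proof}
Let $t_0=(t-\tau)_+$, and let $\zeta\in\mathcal C_0^\infty(\Om)$ with $\|\zeta\|_1=1$. The test function $s\mapsto e^{(t-s)\Delta}\zeta$ gives
\[
\int_\Om n(t)\zeta=\int_\Om n(t_0)\,e^{(t-t_0)\Delta}\zeta+\int_{t_0}^t\!\int_\Om F(s)\cdot\nabla e^{(t-s)\Delta}\zeta\,dx\,ds .
\]
The first term on the right is at most $\|n_0\|_\infty$ if $t\le\tau$. By \eqref{HEAT}, it is at most $C_2m/\tau$ if $t>\tau$, and the second term is at most $2C_2K\sqrt\tau$. Taking the supremum over $\zeta$ proves the claim.
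\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM}]
Set $\lambda=1+3C_2m$ and choose
\[
M=\max\Big\{e,\ \lambda,\ 3\|n_0\|_\infty,\ \exp\big((6C_1C_2S_*\sqrt\lambda)^6\big)\Big\}.
\]
Let $(n,c)$ be the solution given by Lemma~\ref{LEM1}. At every time we have $0\le u\le M$ and $\int_\Om u\le\int_\Om n=m$. Proposition~\ref{PROP} therefore yields
\[
|F|\le C_1S_*M^{3/2}(\log M)^{-1/6}.
\]
Lemma~\ref{LEM3} with $\tau=\lambda/M$ now gives, for all $t\ge0$,
\begin{equation}\label{FINAL}
\|n(t)\|_\infty\le\frac M3+\frac M3+\frac{2C_1C_2S_*\sqrt\lambda}{(\log M)^{1/6}}\,M\le M .
\end{equation}
The theorem follows from the last assertion of Lemma~\ref{LEM1}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH26a} J. Ahn and S. Hwang, \emph{Boundedness in 2D Keller--Segel--Navier--Stokes systems with tensor-valued sensitivity}, arXiv:2612.06702.

\bibitem{AH26b} J. Ahn and S. Hwang, \emph{Boundedness in 2D fully parabolic Keller--Segel--fluid system with signal-dependent sensitivity}, arXiv:2612.21636.

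\bibitem{AKL22} J. Ahn, K. Kang and J. Lee, \emph{Regular solutions of chemotaxis-consumption systems involving tensor-valued sensitivities and Robin type boundary conditions}, arXiv:2206.01144.

\bibitem{AKL26} J. Ahn, K. Kang and J. Lee, \emph{Global existence in planar chemotaxis--Navier--Stokes systems with signal consumption}, arXiv:2612.19571.

\bibitem{BBTW15} N. Bellomo, A. Bellouquid, Y. Tao and M. Winkler, \emph{Toward a mathematical theory of Keller--Segel models of pattern formation in biological tissues}, Math. Models Methods Appl. Sci. 25 (2015), 1663--1763.

\bibitem{BL19} M. Braukhoff and J. Lankeit, \emph{Stationary solutions to a chemotaxis-consumption model with realistic boundary conditions for the oxygen}, Math. Models Methods Appl. Sci. 29 (2019), 2033--2062.

\bibitem{B11} H. Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, 2011.

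\bibitem{FLM21} M. Fuest, J. Lankeit and M. Mizukami, \emph{Long-term behaviour in a parabolic-elliptic chemotaxis-consumption model}, J. Differential Equations 271 (2021), 254--279.

\bibitem{FS16} K. Fujie and T. Senba, \emph{Global existence and boundedness in a parabolic-elliptic Keller--Segel system with general sensitivity}, Discrete Contin. Dyn. Syst. Ser. B 21 (2016), 81--102.

\bibitem{GT01} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{G85} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{KA26} D. Kim and J. Ahn, \emph{Chemotaxis-consumption system with Robin boundary conditions coupled to the (Navier--)Stokes equations}, Adv. Nonlinear Anal. 15 (2026), 20250152.

\bibitem{LSU68} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

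\bibitem{LS15} T. Li, A. Suen, M. Winkler and C. Xue, \emph{Global small-data solutions of a two-dimensional chemotaxis system with rotational flux terms}, Math. Models Methods Appl. Sci. 25 (2015), 721--746.

\bibitem{L87} G. M. Lieberman, \emph{H\"older continuity of the gradient of solutions of uniformly parabolic equations with conormal boundary conditions}, Ann. Mat. Pura Appl. 148 (1987), 77--99.

\bibitem{PV93} M. M. Porzio and V. Vespri, \emph{H\"older estimates for local solutions of some doubly nonlinear degenerate parabolic equations}, J. Differential Equations 103 (1993), 146--178.

\bibitem{SWY26} F. Shi, W. Wang and G. Yang, \emph{Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension}, arXiv:2612.03707.

\bibitem{TC05} I. Tuval, L. Cisneros, C. Dombrowski, C. W. Wolgemuth, J. O. Kessler and R. E. Goldstein, \emph{Bacterial swimming and oxygen transport near contact lines}, Proc. Natl. Acad. Sci. USA 102 (2005), 2277--2282.

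\bibitem{W10} M. Winkler, \emph{Aggregation vs.\ global diffusive behavior in the higher-dimensional Keller--Segel model}, J. Differential Equations 248 (2010), 2889--2905.

\bibitem{W15} M. Winkler, \emph{Large-data global generalized solutions in a chemotaxis system with tensor-valued sensitivities}, SIAM J. Math. Anal. 47 (2015), 3092--3115.

\bibitem{XO09} C. Xue and H. G. Othmer, \emph{Multiscale models of taxis-driven patterning in bacterial populations}, SIAM J. Appl. Math. 70 (2009), 133--167.

\end{thebibliography}

\end{document}
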